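\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TM}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\ggm}{\mathfrak{g}}
\newcommand{\vvv}{\mathfrak{v}}
\newcommand{\rrr}{\mathfrak{r}}
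\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{Weakly random Lie group actions:\\
A short proof without hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sadel and Schulz-Baldes showed that the averaged Birkhoff sums of a weakly
random Lie group action on a compact manifold are asymptotically given by
smooth densities. Both of their main theorems are reproved here without
H\"ormander's theorem, subelliptic estimates, Bony's maximum principle,
semigroups, Fredholm theory or the Peter--Weyl theorem. The main tool is an
average over short products of one-parameter subgroups. It yields both the
smoothness and the positivity of the limiting density. One hypothesis of the
original result, that in the Diophantine case the manifold be a quotient of a
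compact group, is removed.
\end{abstract}

\section{Main results and discussion}\label{sec-main}

The purpose of this note is to give a short proof of Theorems 1 and 2 of
\cite{SSB}. The statements come first. Their proof is compared with the
original one, and its sources are named, in the remarks that follow.

A Lie group $\Gg\subset\operatorname{GL}(L,\CC)$ with Lie algebra $\ggm$ acts
smoothly on a compact connected Riemannian manifold $\Mm$ without boundary.
The volume measure is $\mu$, and $f\circ g$ stands for $x\mapsto f(g\cdot x)$.
For $\sigma$ in a probability space $(\Sigma,\pp)$ and small $\lambda>0$, let
\begin{equation}\label{eq-T}
\Tt_{\lambda,\sigma}
=\Rr\exp\Bigl(\sum_{n\geq1}\lambda^n\Pp_{n,\sigma}\Bigr),
\end{equation}
where $\Rr\in\Gg$ is fixed and the $\Pp_{n,\sigma}\in\ggm$ are measurable in
$\sigma$, with $\sup_\sigma\|\Pp_{n,\sigma}\|\leq C^n$ for some $C$. Write
$\pp_1$ for the law of $\Pp_{1,\sigma}$ and $\Pp$ for its mean. Independent
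copies of $\Tt_{\lambda,\sigma}$ drive a Markov chain started at $x_0\in\Mm$.
Its transition operator and averaged Birkhoff sums are
\[
T_\lambda f=\EE_\sigma(f\circ\Tt_{\lambda,\sigma}),\qquad
I_{\lambda,N}(f)=\frac1N\sum_{n=0}^{N-1}(T_\lambda^nf)(x_0).
\]
A subalgebra $\vvv\subset\ggm$ will be called \emph{transitive} if the connected
Lie subgroup $\Vv$ with Lie algebra $\vvv$, closed or not, acts transitively on
$\Mm$. The symbol $\Oo(a,b)$ denotes a term bounded by $C(a+b)$, with $C$
independent of $N$, $x_0$ and small $\lambda$.

\begin{theo}\label{theo-1}
Suppose that $\Rr=\one$, $\Pp=0$ and that $\supp(\pp_1)$ generates a transitive
Lie algebra. There are $\rho_m\in C^\infty(\Mm)$, $m\geq0$, with
$\int d\mu\,\rho_m=\delta_{m,0}$ and $\rho_0>0$ $\mu$-almost surely, such that
for all $M\geq0$ and $f\in C^\infty(\Mm)$
\begin{equation}\label{eq-result1}
I_{\lambda,N}(f)=\sum_{m=0}^M\lambda^m\int d\mu\,\rho_mf
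+\Oo\Bigl(\frac1{N\lambda^2},\lambda^{M+1}\Bigr).
\end{equation}
\end{theo}

For the second result, assume that $\Rr\Pp\Rr^{-1}=\Pp$ and that the closures
$\langle\Rr\rangle$ of $\{\Rr^k:k\in\ZZ\}$ and $\langle\Pp\rangle$ of
$\{e^{t\Pp}:t\in\RR\}$ are compact. Then
$\Aa=\langle\Rr\rangle\langle\Pp\rangle$ is a compact Abelian Lie group. Let
$\rrr$ be its Lie algebra, $dR$ its normalized Haar measure, and $\overline\pp$
the law of $R\Pp_{1,\sigma}R^{-1}$ under $dR\times\pp$. Fix $K\geq1$ such that
$\langle\Rr^K\rangle$ is connected. (In \cite{SSB} one first reduces to $K=1$.)

If a torus in $\Aa$ is parametrized by an isomorphism
$\theta\in\TM^r=(\RR/2\pi\ZZ)^r\mapsto R(\theta)$, the Fourier coefficients of
$f\in C^\infty(\Mm)$ along this torus are
\begin{equation}\label{eq-Fourier}
f_j=\int_{\TM^r}\frac{d\theta}{(2\pi)^r}\,
e^{-\imath j\cdot\theta}\,f\circ R(\theta),\qquad j\in\ZZ^r.
\end{equation}
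They satisfy $f=\sum_jf_j$ and $f_j\circ R(\theta)=e^{\imath j\cdot\theta}f_j$.

\begin{defini}
In such parametrizations of $\langle\Rr^K\rangle$ and $\langle\Pp\rangle$, let
$\Rr^K$ correspond to $\theta_\Rr$ and $e^{t\Pp}$ to $t\theta_\Pp$. One calls
$\Rr$ and $\Pp$ \emph{Diophantine} if, for some $c,s>0$ and all $j\neq0$ in the
respective lattices,
\[
|e^{\imath j\cdot\theta_\Rr}-1|\geq c\|j\|^{-s},\qquad
|j\cdot\theta_\Pp|\geq c\|j\|^{-s}.
\]
\end{defini}

\begin{defini}
A smooth function $f$ has \emph{only low frequencies} if its translates
$f\circ R$, $R\in\Aa$, span a finite-dimensional space.
\end{defini}

Such an $f$ has a finite Fourier series along every torus in $\Aa$, because the
nonzero $f_j$ lie in that space and are linearly independent. Conversely, a
finite Fourier series along the identity component of $\Aa$ makes the space
finite dimensional. So the definition agrees with that of \cite{SSB}.

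\begin{theo}\label{theo-2}
Suppose that $\supp(\overline\pp)$ and $\rrr$ together generate a transitive Lie
algebra. There is a $\mu$-almost surely positive $\rho_0\in C^\infty(\Mm)$ such
that $\rho_0\mu$ is an $\Aa$-invariant probability measure and
\begin{equation}\label{eq-result2}
I_{\lambda,N}(f)=\int d\mu\,\rho_0f+\Oo\Bigl(\frac1{N\lambda^2},\lambda\Bigr)
\end{equation}
for $f\in C^\infty(\Mm)$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\Rr$ and $\Pp$ are Diophantine;
\item[\rm(ii)] $f$ has only low frequencies.
\end{itemize}
\end{theo}

\begin{Remark}
In \cite{SSB}, case (i) also requires $\Mm$ to be a quotient of a compact Lie
group, so that the decay of $f_j$ can be obtained from representation theory.
Integration by parts in \eqref{eq-Fourier} does the same on any $\Mm$.
\end{Remark}

\begin{Remark}
Special cases for $\operatorname{SL}(2,\RR)$ go back to Pastur and Figotin
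\cite{PF} and Campanino and Klein \cite{CK}; further references are in
\cite{SSB}, which contains the only general proof known to us. Its main step is
the solution of Poisson equations for a degenerate diffusion operator and its
adjoint. There, subelliptic estimates and hypoellipticity \cite{Hor} are combined
with the theory of dissipative operators to produce a compact resolvent. Bony's
maximum principle \cite{Bon} and the Fredholm alternative then identify kernels
and ranges. The treatments of related Poisson equations in \cite{HPav,HPar} also
rest on H\"ormander's theorem or its probabilistic version.

These tools give local regularity and a quantitative gain of derivatives.
Neither is needed for the theorems, and neither is proved here. The qualitative
Lemma~\ref{lem-average} below suffices. The only input from the theory of partial
differential equations is a textbook fact about the Laplacian, stated in
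Section~\ref{sec-FP}.
\end{Remark}

\begin{Remark}
The reduction to Poisson equations, the recursion for $\rho_m$ and the averaged
operator of Section~\ref{sec-rot} are due to \cite{SSB}; they are derived again
below. The main novelty is the route taken in Section~\ref{sec-FP}, whose
ingredients have classical origins. Lemma~\ref{lem-average} combines
G\aa rding's smoothing by group averages \cite{Gar}, the conjugation of vector
fields by flows as in the orbit theorem \cite{Sus}, and $L^2$ bounds along
compositions of flows, which appear in a much finer form in \cite{Hor}. That a
compactness estimate is enough for global regularity is a principle of Kohn and
Nirenberg \cite{KN}. Galerkin's method under a G\aa rding inequality and
uniqueness was studied by Schatz \cite{Sch}. Logarithmic test functions are
familiar from Moser \cite{Mos}, and an elliptic counterpart of
Lemma~\ref{lem-sign} is proved by Droniou and V\'azquez \cite{DV}.
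\end{Remark}

Section~\ref{sec-FP} solves the Poisson equations. Theorem~\ref{theo-1} is deduced
in Section~\ref{sec-Birk} by a Taylor expansion, and Theorem~\ref{theo-2} in
Section~\ref{sec-rot} by averaging over $\Aa$. By linearity, functions may be
taken real, except within Fourier series.

\section{Solvability for the Fokker--Planck operator}\label{sec-FP}

The scalar product $\ip{\cdot}{\cdot}$, the norm $\|\cdot\|$ and formal adjoints
refer to $L^2(\Mm,\mu)$. For $P\in\ggm$, let $\partial_P$ be the vector field
$\partial_Pf=\frac d{dt}\big|_{t=0}f\circ e^{tP}$. It is linear in $P$, and
$[\partial_P,\partial_Q]=-\partial_{[P,Q]}$.

\begin{proposi}\label{prop-solve}
Let $\Qq\in\ggm$, and let $\qq$ be a finite positive measure on $\ggm$ whose
support is compact and generates a transitive Lie algebra $\vvv$. Set
\begin{equation}\label{eq-L}
\Ll=\int\qq(dP)\,\partial_P^2+\partial_\Qq .
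\end{equation}
\begin{itemize}
\item[\rm(i)] For every smooth $f$ with $\int d\mu\,f=0$, there is a smooth $u$
with $\Ll^*u=f$ and $\int d\mu\,u=0$.
\item[\rm(ii)] There is a smooth, almost surely positive $\rho_0$ with
$\Ll^*\rho_0=0$ and $\int d\mu\,\rho_0=1$.
\item[\rm(iii)] Every smooth $f$ can be written as $f=\ip{\rho_0}{f}+\Ll F$ with
$F$ smooth.
\end{itemize}
\end{proposi}

The proof uses the following standard properties of the Laplace--Beltrami
operator $\Delta\leq0$ (see \cite{Tay}, Chapters 4 and 5). There is an orthonormal
basis $e_0,e_1,\ldots$ of smooth eigenfunctions, with $e_0$ constant. For
integers $k\geq1$, the operator $(1-\Delta)^k$ is a bijection of
$C^\infty(\Mm)$, and $\|(1-\Delta)^ku\|$ is equivalent to the Sobolev norm of
order $2k$. A sequence bounded in each of these norms has a subsequence
converging in $C^\infty(\Mm)$.

Two preliminary observations are needed. First, diagonalizing a nonnegative
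symmetric tensor gives $\int\qq(dP)\,P\otimes P=\sum_iP_i\otimes P_i$ with finitely
many $P_1,P_2,\ldots\in\ggm$. A linear form vanishes on all $P_i$ exactly when it
vanishes on $\supp(\qq)$, so the $P_i$ generate $\vvv$. Put $X_i=\partial_{P_i}$
and $\|Xu\|^2=\sum_i\|X_iu\|^2$. Since $X_i^*=-X_i-\dive X_i$, there is a vector
field $Y$ with
\begin{equation}\label{eq-normal}
\Ll=\sum_iX_i^2+\partial_\Qq=-\sum_iX_i^*X_i+Y .
\end{equation}
Second, each orbit map $\Vv\to\Mm$ is onto and has constant rank by equivariance,
so it is a submersion by Sard's theorem. Thus
\begin{equation}\label{eq-span}
\text{the fields $\partial_V$, $V\in\vvv$, span every tangent space of $\Mm$.}
\end{equation}

\begin{lemma}\label{lem-average}
For every $\varepsilon>0$, there is an integral operator $S$ with smooth kernel
such that
\[
\|u-Su\|\leq\varepsilon\|Xu\|,\qquad u\in C^\infty(\Mm).
\]
\end{lemma}

\begin{proof}
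Let $W_\delta$ be the set of products $e^{t_1P_{i_1}}\cdots e^{t_nP_{i_n}}$, with
any number of factors, such that $\sum_l|t_l|<\delta$. One has
$u\circ e^{tP_i}-u=\int_0^tds\,(X_iu)\circ e^{sP_i}$. Moreover, composition with
$e^{sP_i}$ has norm at most $e^{c|s|}$ on $L^2$, because $\dive X_i$ is bounded.
Telescoping over the factors gives
\begin{equation}\label{eq-word}
\|u\circ g-u\|\leq\delta e^{c\delta}\|Xu\|,\qquad g\in W_\delta .
\end{equation}

The span of all $gP_ig^{-1}$, $g\in W_\delta$, is contained in $\vvv$.
Differentiating $gP_ig^{-1}$ once in each $t_l$ at $t=0$ shows that this span
contains $[P_{i_1},[\ldots,[P_{i_n},P_i]\ldots]]$, so it equals $\vvv$. Choose a
basis $V_1,\ldots,V_d$ of $\vvv$ among the $gP_ig^{-1}$. Then
\[
g(t)=e^{t_1V_1}\cdots e^{t_dV_d}\in W_{3d\delta}
\qquad\text{for }t\in(-\delta,\delta)^d .
\]
By \eqref{eq-span}, the map $(t,x)\mapsto(x,g(t)\cdot x)\in\Mm\times\Mm$ is a
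submersion at all points $(0,x)$. By compactness, it is one on $U\times\Mm$ for
some neighborhood $U\subset(-\delta,\delta)^d$ of $0$. Take a probability density
$\varphi\in C_c^\infty(U)$ and define
\[
Su=\int dt\,\varphi(t)\,u\circ g(t).
\]
The kernel of $S$ is the density of the image of $\varphi(t)\,dt\,\mu(dx)$ under
this submersion. It is smooth: after a partition of unity the submersion is a
coordinate projection, and one integrates out the remaining coordinates. By
\eqref{eq-word}, $\|u-Su\|\leq3d\delta e^{3cd\delta}\|Xu\|$. Since $c$ and
$d=\dim\vvv$ do not depend on $\delta$, it suffices to take $\delta$ small.
\end{proof}

The first consequence will give uniqueness and positivity.

\begin{lemma}\label{lem-sign}
If $u\neq0$ is smooth and $\Ll^*u=0$, then $u>0$ almost surely or $u<0$ almost
surely.
\end{lemma}

\begin{proof}
After a change of sign, $u$ is positive somewhere. Choose a smooth
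$\eta:\RR\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.
Let $\chi_n(s)=\eta(\frac1n\log s)$ for $s>0$ and $\chi_n(s)=0$ for $s\leq0$, and set
\[
\phi_n(s)=\int_0^sdr\,\chi_n'(r)^2,\qquad
\psi_n(s)=\int_0^sdr\,r\,\chi_n'(r)^2 .
\]
These functions are smooth, and $0\leq\psi_n\leq\frac1n\int_\RR(\eta')^2$. By
\eqref{eq-normal} and the chain rule, the identity $\ip{u}{\Ll\phi_n(u)}=0$ reads
\[
\|X\chi_n(u)\|^2=\int d\mu\,Y\psi_n(u)=-\int d\mu\,\psi_n(u)\dive Y .
\]
The right side tends to $0$, while $\chi_n(u)$ converges in $L^2$ to the indicator
function $w$ of $\{u>0\}$. Lemma~\ref{lem-average} with $\varepsilon=1$, applied to
$\chi_n(u)$, therefore gives $w=Sw$ almost surely. The function $Sw$ is continuous,
so it takes only the values $0$ and $1$, and it is constant because $\Mm$ is
connected. As $\{u>0\}$ is open and nonempty, the constant is $1$.
\end{proof}

The second consequence will give smoothness.

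\begin{lemma}\label{lem-energy}
Let $D$ be $\Ll$ or $\Ll^*$, and let $\Lambda=(1-\Delta)^k$ with $k\geq1$. There is
a constant $C_k$ such that
\[
\|\Lambda u\|^2\leq-\ip{\Lambda u}{\Lambda Du}+C_k\|u\|^2,
\qquad u\in C^\infty(\Mm).
\]
\end{lemma}

\begin{proof}
For a first-order differential operator $Z$, the commutator $[\Lambda,Z]$ has order
at most $2k$. Hence $\Lambda Z\Lambda^{-1}=Z+B_Z$, where
$B_Z=[\Lambda,Z]\Lambda^{-1}$ is bounded in $L^2$. Now $D=-\sum_iX_i^*X_i+Z$ with
$Z=Y$ or $Z=Y^*$, and in both cases $\ip{v}{Zv}=-\frac12\int d\mu\,v^2\dive Y$. For
$v=\Lambda u$, it follows that
\begin{align*}
-\ip{v}{\Lambda Du}
&=\sum_i\ip{v}{(X_i^*+B_{X_i^*})(X_i+B_{X_i})v}-\ip{v}{(Z+B_Z)v}\\
&\geq\|Xv\|^2-C\|v\|\,\|Xv\|-C\|v\|^2\\
&\geq\tfrac12\|Xv\|^2-C'\|v\|^2 .
\end{align*}
Lemma~\ref{lem-average} with $4\varepsilon^2(C'+1)=1$ gives
\[
(C'+1)\|v\|^2\leq\tfrac12\|Xv\|^2+2(C'+1)\|S\Lambda u\|^2 .
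\]
Integration by parts shows that $S\Lambda$ has a smooth kernel, so it is bounded in
$L^2$. Combining the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-solve}]
Let $f$ be smooth and let $D$ be $\Ll$ or $\Ll^*$. The first step is to find
$u\in C^\infty(\Mm)$ and $t\in\RR$ such that
\begin{equation}\label{eq-alternative}
\|u\|+|t|=1,\qquad\int d\mu\,u=0,\qquad Du-tf\text{ is constant}.
\end{equation}
Let $E_n$ be the span of $e_1,\ldots,e_n$. For $(u_n,t_n)\in E_n\times\RR$, the
condition $Du_n-t_nf\perp E_n$ consists of $n$ homogeneous linear equations in
$n+1$ unknowns. Pick a solution with $\|u_n\|+|t_n|=1$. Since $\Lambda^2u_n\in E_n$,
one has $\ip{\Lambda u_n}{\Lambda Du_n}=t_n\ip{\Lambda u_n}{\Lambda f}$, and
Lemma~\ref{lem-energy} yields
\[
\|\Lambda u_n\|^2\leq\|\Lambda u_n\|\,\|\Lambda f\|+C_k .
\]
Thus $(u_n)$ is bounded in every Sobolev norm, and a subsequence of $(u_n,t_n)$
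converges in $C^\infty(\Mm)\times\RR$. The limit satisfies \eqref{eq-alternative},
because $u\perp e_0$ and $Du-tf\perp e_l$ for all $l\geq1$.

(i) Take $D=\Ll^*$. Both $\Ll^*u$ and $f$ have integral zero, so $\Ll^*u=tf$. If
$t=0$, then $u$ is a nonzero solution of $\Ll^*u=0$ with integral zero, which
Lemma~\ref{lem-sign} excludes. Hence $u/t$ is the required solution.

(ii) By (i), there is a smooth $u$ with integral zero and $\Ll^*u=-\Ll^*1$. Take
$\rho_0=(1+u)/\mu(\Mm)$. It is almost surely positive by Lemma~\ref{lem-sign}.

(iii) Take $D=\Ll$. Pairing with $\rho_0$ identifies the constant in
\eqref{eq-alternative}, giving $\Ll u=t(f-\ip{\rho_0}{f})$. If $t=0$, then
\[
0=\ip{\rho_0}{\Ll(u^2)}=2\sum_i\int d\mu\,\rho_0\,(X_iu)^2 .
\]
So $u$ is annihilated by all $X_i$ and by their commutators. By \eqref{eq-span} it is
constant, hence zero, contradicting $\|u\|+|t|=1$. Therefore $t\neq0$, and one takes
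$F=u/t$.
\end{proof}

\section{Birkhoff sums in the case $\Rr=\one$, $\Pp=0$}\label{sec-Birk}

The following expansion holds for any $\Rr$ and $\Pp$ and will serve for both
theorems. For smooth $F$, Taylor's formula gives
$F\circ e^P=\sum_{n\leq M}\frac1{n!}\partial_P^nF+\Oo(\|P\|^{M+1})$ uniformly on $\Mm$.
Apply it to $F\circ\Rr$ with $P$ the exponent in \eqref{eq-T}, collect powers of
$\lambda$ and average over $\sigma$. The result is
\[
T_\lambda F=F\circ\Rr+\sum_{m=1}^M\lambda^m\Ll_m(F\circ\Rr)+\Oo(\lambda^{M+1}).
\]
Here the $\Ll_m$ are differential operators with smooth coefficients, $\Ll_m1=0$, and
\[
\Ll_1=\partial_\Pp,\qquad
\Ll_2=\EE_\sigma\bigl(\tfrac12\partial_{\Pp_{1,\sigma}}^2
+\partial_{\Pp_{2,\sigma}}\bigr).
\]
The sum $I_{\lambda,N}(T_\lambda F-F)$ telescopes and is at most $2\|F\|_\infty/N$ in
modulus. Consequently,
\begin{equation}\label{eq-basic}
I_{\lambda,N}(F\circ\Rr-F)+\sum_{m=1}^M\lambda^m
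I_{\lambda,N}\bigl(\Ll_m(F\circ\Rr)\bigr)
=\Oo\Bigl(\frac1N,\lambda^{M+1}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo-1}]
Proposition~\ref{prop-solve} applies to $\Ll=\Ll_2$, with $\qq=\frac12\pp_1$. Part (ii)
provides $\rho_0$. Part (i) successively provides smooth $\rho_m$, $m\geq1$, with
\begin{equation}\label{eq-rho}
\Ll^*\rho_m=-\sum_{l=1}^m\Ll_{l+2}^*\rho_{m-l},\qquad\int d\mu\,\rho_m=0,
\end{equation}
since $\Ll_{l+2}1=0$ implies that the sum has integral zero.

Now argue by induction on $M$. Constants satisfy \eqref{eq-result1} exactly, so by part
(iii) it suffices to treat $f=\Ll F$. Use \eqref{eq-basic} at order $M+2$ and divide by
$\lambda^2$. Up to errors $\Oo(N^{-1}\lambda^{-2},\lambda^{M+1})$,
\begin{align*}
I_{\lambda,N}(\Ll F)
&=-\sum_{l=1}^M\lambda^lI_{\lambda,N}(\Ll_{l+2}F)\\
&=-\sum_{l=1}^M\sum_{n=0}^{M-l}\lambda^{l+n}\ip{\rho_n}{\Ll_{l+2}F}
=\sum_{m=0}^M\lambda^m\ip{\rho_m}{\Ll F}.
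\end{align*}
The second equality is \eqref{eq-result1} at the orders $M-l<M$; for $M=0$ the sum is
empty and no hypothesis is used. The third follows from \eqref{eq-rho} and
$\Ll^*\rho_0=0$.
\end{proof}

\section{Inclusion of lowest-order rotations}\label{sec-rot}

Call a function $h$ \emph{negligible} if
$I_{\lambda,N}(h)=\Oo(N^{-1}\lambda^{-2},\lambda)$. These functions form a vector space.
For smooth $F$, the cases $M=0,1,2$ of \eqref{eq-basic} show in turn:
\begin{itemize}
\item[(a)] $F\circ\Rr-F$ is negligible, and hence so is $F\circ\Rr^l-F$ for all $l\geq1$;
\item[(b)] $\partial_\Pp F$ is negligible if $F\circ\Rr=F$;
\item[(c)] $\Ll_2F$ is negligible if $F$ is $\Aa$-invariant.
\end{itemize}
Let $\Pi h=\int_\Aa dR\,h\circ R$.

\begin{lemma}\label{lem-torus}
Let $h$ be smooth. If $\Rr$ and $\Pp$ are Diophantine, or if $h$ has only low frequencies,
then $h-\Pi h$ is negligible.
\end{lemma}

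\begin{proof}
Let $h_j$ be the Fourier coefficients of $h$ along $\langle\Rr^K\rangle$. The function
$\tilde h=\frac1K\sum_{l=0}^{K-1}h_0\circ\Rr^l$ is the average of $h$ over
$\langle\Rr\rangle$. Its Fourier coefficients $\tilde h_j$ along $\langle\Pp\rangle$ are
$\Rr$-invariant, because $\Aa$ is Abelian, and $\tilde h_0=\Pi h$. Set
\[
G=\sum_{j\neq0}\frac{h_j}{e^{\imath j\cdot\theta_\Rr}-1},\qquad
\tilde G=\sum_{j\neq0}\frac{\tilde h_j}{\imath j\cdot\theta_\Pp}.
\]
No denominator vanishes, since a nontrivial character cannot be trivial on a dense
subgroup. If $h$ has only low frequencies, so does $\tilde h$, and both sums are finite. In
the Diophantine case, integration by parts in $\theta$ in \eqref{eq-Fourier} shows that
each $C^k$ norm of $h_j$ and $\tilde h_j$ decays faster than any power of $\|j\|$. Both
sums then converge in every $C^k$. In either case $G$ and $\tilde G$ are smooth,
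$\tilde G\circ\Rr=\tilde G$, and
\[
h-\Pi h=(G\circ\Rr^K-G)+(h_0-\tilde h)+\partial_\Pp\tilde G .
\]
The first two terms are negligible by (a), and the last by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-2}]
Choose a basis $(Q_l)$ of $\rrr$ and define
\begin{equation}\label{eq-Lav}
\Ll F=\int_\Aa dR\,\bigl(\Ll_2(F\circ R)\bigr)\circ R^{-1}+\sum_l\partial_{Q_l}^2F .
\end{equation}
This operator commutes with $F\mapsto F\circ R$ for $R\in\Aa$, and therefore with $\Pi$.
The identity
\begin{equation}\label{eq-Ad}
\bigl(\partial_P(F\circ R)\bigr)\circ R^{-1}=\partial_{RPR^{-1}}F
\end{equation}
shows that $\Ll$ has the form \eqref{eq-L} with
$\qq=\frac12\overline\pp+\sum_l\delta_{Q_l}$. By hypothesis,
Proposition~\ref{prop-solve} applies. Let $\rho_0$ be the density it provides, and write a
smooth $f$ as $f=c+\Ll F$ with $c=\ip{\rho_0}{f}$. For $R\in\Aa$ one has
$f\circ R=c+\Ll(F\circ R)$, so $\ip{\rho_0}{f\circ R}=c$. As $f$ is arbitrary,
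$\rho_0\mu$ is $\Aa$-invariant.

Next put $h=\Ll_2\Pi F$, which is negligible by (c). Since $\Pi F$ is $\Aa$-invariant,
\eqref{eq-Ad} places all translates of $h$ in the span of the functions
$\partial_P\partial_Q\Pi F$ and $\partial_P\Pi F$ with $P,Q\in\ggm$. This span is finite
dimensional, so $h$ has only low frequencies. Moreover, \eqref{eq-Lav} gives
$\Pi h=\Ll\Pi F=\Pi f-c$, that is,
\[
f-c=(f-\Pi f)-(h-\Pi h)+h .
\]
Under either (i) or (ii), Lemma~\ref{lem-torus} applies to both brackets. Hence $f-c$ is
negligible, which is \eqref{eq-result2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bon} Bony, J.-M. (1969). Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier} \textbf{19} 277--304.

\bibitem{CK} Campanino, M. and Klein, A. (1990). Anomalies in the one-dimensional
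Anderson model at weak disorder. \emph{Comm. Math. Phys.} \textbf{130} 441--456.

\bibitem{DV} Droniou, J. and V\'azquez, J.-L. (2009). Noncoercive convection--diffusion
elliptic problems with Neumann boundary conditions. \emph{Calc. Var. Partial
Differential Equations} \textbf{34} 413--434.

\bibitem{Gar} G\aa rding, L. (1947). Note on continuous representations of Lie groups.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{33} 331--332.

\bibitem{HPar} Hairer, M. and Pardoux, E. (2008). Homogenization of periodic linear
degenerate PDEs. \emph{J. Funct. Anal.} \textbf{255} 2462--2487. arXiv:math/0702304.

\bibitem{HPav} Hairer, M. and Pavliotis, G. A. (2004). Periodic homogenization for
hypoelliptic diffusions. \emph{J. Stat. Phys.} \textbf{117} 261--279.
arXiv:math-ph/0403003.

\bibitem{Hor} H\"ormander, L. (1967). Hypoelliptic second order differential equations.
\emph{Acta Math.} \textbf{119} 147--171.

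\bibitem{KN} Kohn, J. J. and Nirenberg, L. (1965). Non-coercive boundary value problems.
\emph{Comm. Pure Appl. Math.} \textbf{18} 443--492.

\bibitem{Mos} Moser, J. (1961). On Harnack's theorem for elliptic differential equations.
\emph{Comm. Pure Appl. Math.} \textbf{14} 577--591.

\bibitem{PF} Pastur, L. and Figotin, A. (1992). \emph{Spectra of Random and
Almost-Periodic Operators}. Springer, Berlin.

\bibitem{SSB} Sadel, C. and Schulz-Baldes, H. (2010). Random Lie group actions on compact
manifolds: A perturbative analysis. \emph{Ann. Probab.} \textbf{38} 2224--2257.
arXiv:0802.2909.

\bibitem{Sch} Schatz, A. H. (1974). An observation concerning Ritz--Galerkin methods with
indefinite bilinear forms. \emph{Math. Comp.} \textbf{28} 959--962.

\bibitem{Sus} Sussmann, H. J. (1973). Orbits of families of vector fields and
integrability of distributions. \emph{Trans. Amer. Math. Soc.} \textbf{180} 171--188.

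\bibitem{Tay} Taylor, M. E. (2011). \emph{Partial Differential Equations I: Basic Theory},
2nd ed. Springer, New York.

\end{thebibliography}

\end{document}
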